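\documentclass[11pt]{article}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\qed}{\hspace*{\fill} \rule{7pt}{7pt}\vspace{5pt}}
\newcommand{\Proof}{\noindent{\bf Proof.}\ \ }
\newcommand{\F}{\mathcal F}
\newcommand{\Ph}{{\mathcal P}_h}

\begin{document}

\title{A short proof that nested blowups maximize the induced density of almost all graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a graph $H$ of order $h$, write $i_H(n)$ for the largest number of induced copies of $H$ in a graph of order $n$.
Yuster introduced a property $\Ph$, shared by almost all graphs of order $h$, and proved that if $H \in \Ph$, $h$ is large and
$n \le 2^{\sqrt h}$, then $i_H(n)$ is attained exactly by the nested balanced blowups of $H$.
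He proved an exact stability statement in the same range.

We give a short, self-contained proof of his theorem, based on the pigeonhole principle and Bernoulli's inequality.
The argument determines the extremal graphs for every $n$. It thus confirms Yuster's conjecture for large $h$,
and reproves the theorem of Fox, Huang and Lee that almost all graphs have inducibility $h!/(h^h-h)$.
It gives the stability statement for $n \le (h/12)^{h/2}$, which is best possible up to the constant $12$.
\end{abstract}

\section{Introduction}

How many induced copies of a given graph $H$ can a graph on $n$ vertices contain?
Write $i_H(G)$ for the number of vertex subsets of $G$ that induce a copy of $H$, and $i_H(n)$ for its maximum over the graphs $G$ of order $n$.
A graph attaining the maximum is {\em extremal}. If $H$ has $h$ vertices, its {\em inducibility} is $i_H=\lim_{n \to \infty} i_H(n)/\binom nh$.

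The question goes back to Pippenger and Golumbic \cite{PG}.
For $n \ge h$, split $n$ into integers $a_1,\ldots,a_h$ that differ by at most one, and put
$$
f(n,h)=\prod_{i=1}^h a_i\;, \qquad g(n,h)=f(n,h)+\sum_{i=1}^h g(a_i,h)\;,
$$
where $g(n,h)=0$ for $n<h$. The nested balanced blowups of $H$, described in Section \ref{s:prelim},
show that $i_H(n) \ge g(n,h)$ and hence that $i_H \ge h!/(h^h-h)$.
The latter bound is attained by $C_5$ \cite{BHLP}, but not by the path on four vertices; see \cite{EL}.

For a typical $H$ the construction is optimal. Yuster \cite{Y} defined an explicit family $\Ph$ of {\em strongly asymmetric} graphs
and showed that it contains almost all graphs of order $h$. For its members he found all extremal graphs of order $n \le 2^{\sqrt h}$,
and more generally $n \le 2^{h^{1-\epsilon}}$, provided that $h$ is large. He conjectured that $i_H(n)=g(n,h)$ holds on $\Ph$ with no restriction on $n$.
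Independently, Fox, Huang and Lee \cite{FHL} found the extremal graphs of every order for a random $H$.
Their approach was developed by Fox, Sauermann and Wei \cite{FSW} for random Cayley graphs of abelian groups, and by Kiem and Wei \cite{KW} for Paley graphs.
It first finds an approximate blowup structure and then uses extremality to make that structure exact.
(We know the manuscript \cite{FHL} only through the accounts in \cite{FSW,KW,Y}.)

Our purpose is to give a short proof of Yuster's results, for the same family $\Ph$, whose definition is recalled in Section \ref{s:asym}.

\begin{theorem}[\cite{Y}]\label{t:random}
The random graph $G(h,1/2)$ belongs to $\Ph$ with probability $1-o_h(1)$.
\end{theorem}

\begin{theorem}\label{t:main}
Let $h \ge 10^{10}$ and $H \in \Ph$.
\begin{enumerate}
\item
For every $n$ we have $i_H(n)=g(n,h)$, and a graph is extremal if and only if it is a nested balanced blowup of $H$.
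\item
Let $h \le n \le (h/12)^{h/2}$. Every graph $G$ of order $n$ with $i_H(G) \ge f(n,h)$ arises from a balanced blowup of $H$ by adding edges within its parts.
\end{enumerate}
\end{theorem}
Since $(h/12)^{h/2} > 2^h$, this contains the main theorem of \cite{Y} and its extension to $n \le 2^{h^{1-\epsilon}}$.
The assumption on $h$ loses nothing: in \cite{Y} the family $\Ph$ is declared empty below an unspecified threshold, which the proof there requires to exceed ours.
The first part also determines the inducibility, which \cite{Y} obtains up to a factor $1+O(h^{-h^{1/3}})$.

\begin{theorem}\label{t:ind}
If $h \ge 10^{10}$ and $H \in \Ph$, then $i_H=h!/(h^h-h)$.
\end{theorem}
For a random $H$, Theorem \ref{t:ind} and the first part of Theorem \ref{t:main} are due to \cite{FHL}.

Several of our ingredients come from earlier work. Fixing the image of a small distinguishing set, so that each vertex of $G$ can play only one role,
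is the starting point of both \cite{Y} and \cite{FHL}. From \cite{Y} we also take the plan of showing that two large sets of copies assign the same roles,
the pruning of rarely used vertices, and the observation that the copies through a surviving vertex cover almost all of $G$.
Weighing the copies that a wrong pair creates against those it destroys is a standard step in stability arguments.
So is balancing the parts by deleting one vertex and duplicating another; compare \cite{BHLP,KW}.

The simplification has three sources. First, we compare two role assignments directly, by reading the adjacencies of a vertex in both of them.
This replaces the consistency graph, the random transversal and the case analysis in Sections 5 and 6 of \cite{Y}.
Second, one application of Bernoulli's inequality gives all the size estimates that the comparison needs.
Third, we assign roles by counting copies through {\em pairs} of vertices. The lemma that produces the partition of $G$ then also bounds the number of copies
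through a wrong pair, so no cleaning stage is needed and all $n$ are treated at once.
The only result we quote is Chernoff's bound, which is used for Theorem \ref{t:random} alone.

Section \ref{s:prelim} contains notation and two elementary inequalities. Section \ref{s:asym} treats $\Ph$ and proves Theorem \ref{t:random}.
In Section \ref{s:main} we deduce Theorem \ref{t:main} from a main lemma, which is proved in Sections \ref{s:large} and \ref{s:lemma}.
Theorem \ref{t:ind} is derived in Section \ref{s:ind}, and the last section discusses the range of the stability statement.

\section{Preliminaries}\label{s:prelim}

Logarithms are binary, $h \ge 2$, and $V(H)=[h]=\{1,\ldots,h\}$. For a graph $G$, put $G(x,y)=1$ if $xy$ is an edge and $G(x,y)=0$ otherwise.
In particular $G(x,x)=0$.

A {\em blowup} of $H$ consists of disjoint nonempty independent sets $A_1,\ldots,A_h$, its {\em parts}, where $x \in A_i$ and $y \in A_j$ are adjacent
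exactly when $H(i,j)=1$. It is {\em balanced} if the part sizes differ by at most one.
A {\em nested balanced blowup} of $H$ is either any graph with fewer than $h$ vertices, or a balanced blowup of $H$ with a nested balanced blowup placed on each part.
A {\em transversal} is a set with one vertex from each part. Every transversal of a blowup induces $H$, so a nested balanced blowup of order $n$
has at least $g(n,h)$ induced copies of $H$. Placing extremal graphs on the parts of an arbitrary blowup shows that
\begin{equation}\label{e:lower}
i_H(a_1+\cdots+a_h) \ge \prod_{i=1}^h a_i+\sum_{i=1}^h i_H(a_i)
\end{equation}
for all positive integers $a_1,\ldots,a_h$.

Whenever $n \ge h$ is given, we write
$$
f=f(n,h)\;, \qquad a=\lfloor n/h \rfloor\;, \qquad \lambda=1+1/a\;.
$$
Then $f=a^h\lambda^{n-ah} \ge a^h$, $\;n<2ah$, and $2 \le \lambda^a<e$.

\begin{lemma}\label{l:product}
For all nonnegative integers $x_1,\ldots,x_h$ we have $\;x_1\cdots x_h \le f\,\lambda^{x_1+\cdots+x_h-n}$.
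\end{lemma}
\Proof
Bernoulli's inequality $1+m/a \le \lambda^m$ holds for every integer $m$, positive or not.
With $m=x_i-a$ it reads $x_i \le a\lambda^{x_i-a}$. Multiply over $i$.
\qed

\begin{lemma}\label{l:move}
If $x>y \ge 1$ are integers, then
$$
i_H(x-1)+i_H(y+1) \ge i_H(x)+i_H(y)-(x-y)\binom{x}{h-2}\;.
$$
\end{lemma}
\Proof
In an extremal graph of order $m$, the average number of copies through a vertex is $D(m)=h\,i_H(m)/m$.
Deleting a vertex in the fewest copies, or duplicating a vertex in the most, gives
$$
i_H(m-1) \ge i_H(m)-D(m)\;, \qquad i_H(m+1) \ge i_H(m)+D(m)\;.
$$
It remains to bound $D(x)-D(y)$. For $m \ge 2$ the first inequality says that $(m-1)D(m-1) \ge (m-h)D(m)$. Since $i_H(m) \le \binom mh$, we get
$$
D(m)-D(m-1) \le \frac{h-1}{m-1}\,D(m) \le \binom{m-2}{h-2}\;.
$$
Now sum over $y<m \le x$.
\qed

\section{Strongly asymmetric graphs}\label{s:asym}

The {\em agreement set} of $S \subseteq [h]$ consists of the vertices outside $S$ that are adjacent in $H$ to all of $S$ or to none of $S$.
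A set $Q \subseteq [h]$ is {\em distinguishing} if no two vertices outside $Q$ have the same neighbors in $Q$.

\begin{definition}[\cite{Y}]
The graph $H$ is {\em strongly asymmetric}, written $H \in \Ph$, if it meets the following conditions.
\begin{enumerate}
\item
All degrees lie strictly between $0.4h$ and $0.6h$.
\item
Agreement sets of pairs have size at most $0.55h$, and those of triples have size at most $0.3h$.
\item
Some distinguishing set has size at most $3\log h$.
\item
Let $B$ be a blowup of an induced subgraph of $H$, with at most $0.7h$ parts, each of size at most $h/100$, and with $0.8h \le |V(B)| \le h$.
Changing the adjacency of at most $10^{-5}h^2$ pairs between parts, and of any pairs within parts, never makes $B$ isomorphic to an induced subgraph of $H$.
\item
If $J \subseteq [h]$, $|J|=\lceil 0.7h \rceil$, and an injection $\pi:J \to [h]$ moves at least $0.1h$ points, then $H(i,j) \ne H(\pi(i),\pi(j))$
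for more than $10^{-5}h^2$ pairs $\{i,j\} \subseteq J$.
\end{enumerate}
\end{definition}

\noindent
{\bf Proof of Theorem \ref{t:random}.}
Chernoff's bound \cite{AS} states that a binomial variable with $N$ trials differs from its mean by $s$ or more with probability at most $2e^{-2s^2/N}$.
The quantities in Conditions 1 and 2 are binomial with means $(h-1)/2$, $(h-2)/2$ and $(h-3)/4$, so these conditions fail with probability at most $h^3e^{-\Omega(h)}$.
A fixed set $Q$ of size $\lfloor 3\log h \rfloor$ fails to be distinguishing with probability at most $\binom h2 2^{-|Q|} \le 1/h$.

Condition 4 follows from Condition 2. Indeed, $B$ has at least $(0.8h-0.7h)/2=0.05h$ disjoint pairs, each within a part.
One of them meets at most $2 \cdot 10^{-5}h^2/(0.05h)=0.0004h$ of the changed pairs between parts.
After the changes, its agreement set still has at least $0.8h-0.01h-0.0004h>0.55h$ vertices.

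For Condition 5, fix $J$ and $\pi$. A moved point lies in at most one pair $e$ with $\pi(e)=e$.
So for large $h$, at least $0.1h(0.7h-2)/2 \ge 0.03h^2$ pairs $e \subseteq J$ have $\pi(e) \ne e$.
Each of the sets $\{e,\pi(e)\}$ shares an element with at most two others, so we can greedily choose at least $0.01h^2$ disjoint ones.
For these, the events that exactly one of $e,\pi(e)$ is an edge are independent, and each has probability $1/2$.
The probability that at most $10^{-5}h^2$ of them occur is $e^{-\Omega(h^2)}$, and there are at most $(h+1)^h$ choices for $J$ and $\pi$.
\qed

From now on $h \ge 10^{10}$ and $H \in \Ph$. We record two consequences of the definition, both implicit in \cite{Y}.

\begin{lemma}\label{l:rigid}
Let $J \subseteq [h]$ be nonempty and let $\pi:J \to [h]$ be an injection. Suppose that for each $i \in J$ there are at least $(1-10^{-5})h$ elements $j \in J$
with $H(i,j)=H(\pi(i),\pi(j))$. Then $\pi$ is the identity on $J$.
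\end{lemma}
\Proof
We have $|J| \ge (1-10^{-5})h$, and $\pi$ changes the adjacency of at most $10^{-5}h^2$ pairs.
Condition 5, applied to any $\lceil 0.7h \rceil$ elements of $J$, shows that $\pi$ has at least $0.6h$ fixed points.
Given $i \in J$, all but at most $10^{-5}h$ fixed points $j$ satisfy $H(i,j)=H(\pi(i),j)$.
If $\pi(i) \ne i$, then the agreement set of $\{i,\pi(i)\}$ has size at least $0.6h-10^{-5}h-2$, contrary to Condition 2.
\qed

\begin{lemma}\label{l:prime}
If the agreement set of $M \subseteq [h]$ is all of $[h] \setminus M$, then $|M| \in \{0,1,h\}$.
\end{lemma}
\Proof
Suppose that $2 \le |M|<h$. Condition 1, applied to a vertex outside $M$, gives $|M|<0.6h$.
So either $M$ is a pair whose agreement set has size $h-2$, or it contains a triple whose agreement set has size above $0.4h$. Condition 2 excludes both.
\qed

\section{Proof of the main result}\label{s:main}

Let $G$ be a graph on a set $V$ of $n \ge h$ vertices. An {\em embedding} is an injection $\phi:[h] \to V$ with $G(\phi(i),\phi(j))=H(i,j)$ for all $i,j$.
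By Lemma \ref{l:rigid}, $H$ has no nontrivial automorphism. We may therefore identify the induced copies of $H$ in $G$ with the embeddings. Put
$$
\theta=\frac{f}{h^5n^2}\;.
$$

\begin{definition}
Let $i,j \in [h]$ be distinct and let $u,v \in V$. The quadruple $(i,u,j,v)$ is {\em heavy} if at least $\theta$ embeddings $\phi$ satisfy $\phi(i)=u$ and $\phi(j)=v$.
\end{definition}

Our main lemma says that heavy quadruples never disagree about the role of a vertex. We prove it in Section \ref{s:lemma}.

\begin{lemma}\label{l:main}
If $(i,u,j,v)$ and $(i',u,j',v')$ are heavy, then $i=i'$.
\end{lemma}

Thus there is a partition $A_1,\ldots,A_h$ of $V$ such that
\begin{equation}\label{e:heavy}
u \in A_i \ \text{ and } \ v \in A_j \quad \text{whenever $(i,u,j,v)$ is heavy.}
\end{equation}
Vertices that occur in no heavy quadruple are placed arbitrarily. Put $a_i=|A_i|$ and $p=a_1\cdots a_h$.
Call a pair $\{u,v\}$ {\em wrong} if $u \in A_i$, $v \in A_j$, $i \ne j$ and $G(u,v) \ne H(i,j)$. Let $b$ be the number of wrong pairs.

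\begin{lemma}\label{l:count}
If $i_H(G) \ge f$, then $p \ge f/2$, $\;1 \le a_i \le 4a$ for all $i$, and
\begin{equation}\label{e:upper}
i_H(G) \le p+\sum_{i=1}^h i_H(G[A_i])-b\,\theta\;.
\end{equation}
\end{lemma}
\Proof
The quadruples that are not heavy account for at most $h^2n^2\theta \le f/2$ embeddings.
By (\ref{e:heavy}), every other embedding maps each $i$ into $A_i$. Hence $p \ge f/2$, and no part is empty.
If $a_i=za$ with $z \ge 1$, apply Lemma \ref{l:product} to the part sizes, with $a_i$ replaced by $a$.
This gives $f/(2z) \le p/z \le f\,2^{1-z}$. So $2^z \le 4z$, which forces $z \le 4$.

If $(i,u,j,v)$ is heavy then $G(u,v)=H(i,j)$, so by (\ref{e:heavy}) the pair $\{u,v\}$ is not wrong.
Therefore at most $bh^2\theta$ copies of $H$ contain a wrong pair.

Consider a copy with no wrong pair. Each of its vertices outside $A_i$ is adjacent to all or none of its vertices in $A_i$.
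By Lemma \ref{l:prime}, the copy is a transversal or lies within one part.
Each wrong pair lies in at least $p/n^2$ transversals, and a transversal has fewer than $h^2/2$ pairs.
So at least $2bp/(h^2n^2) \ge bh^3\theta$ of the $p$ transversals contain a wrong pair. Altogether,
$$
i_H(G) \le bh^2\theta+(p-bh^3\theta)+\sum_{i=1}^h i_H(G[A_i])\;,
$$
which implies (\ref{e:upper}).
\qed

\noindent
{\bf Proof of Theorem \ref{t:main}.}
We prove the first part by induction on $n$, the case $n<h$ being trivial. Let $G$ be extremal of order $n \ge h$, so that $i_H(G) \ge f$.
Comparing (\ref{e:upper}) with (\ref{e:lower}), we see that $b=0$, that each $G[A_i]$ is extremal, and that $i_H(n)=p+\sum_i i_H(a_i)$.

Suppose that two part sizes $x,y$ satisfy $x \ge y+2$. Replacing them by $x-1$ and $y+1$ increases the product by
\begin{equation}\label{e:gain}
\frac{(x-y-1)\,p}{xy}\;.
\end{equation}
This is at least $(x-y)a^{h-2}/64$, because $p \ge a^h/2$ and $x,y \le 4a$.
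By Lemma \ref{l:move}, the sum $\sum_i i_H(a_i)$ decreases by at most $(x-y)(4a)^{h-2}/(h-2)!$, which is smaller. This contradicts (\ref{e:lower}).
So the partition is balanced. By induction, $G$ is a nested balanced blowup and $i_H(n)=g(n,h)$.
Conversely, each nested balanced blowup has at least $g(n,h)$ copies, and is therefore extremal.

For the second part, let $n \le (h/12)^{h/2}$ and $i_H(G) \ge f$. Since $h^6(4e)^h<12^h$, we have
$$
\sum_{i=1}^h i_H(G[A_i]) \le \frac{h(4a)^h}{h!} \le h\left(\frac{4e}{h}\right)^h f<\theta\;.
$$
Now (\ref{e:upper}) gives $f<p+\theta-b\,\theta$. As $p \le f$, we conclude that $b=0$ and $p>f-\theta$.
If the partition were not balanced, then by (\ref{e:gain}) we could increase the product by at least $p/n^2 \ge \theta$ without changing the sum.
It would then exceed $f$, contrary to Lemma \ref{l:product}.
\qed

\section{Properties of large sets}\label{s:large}

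Fix a distinguishing set $Q$ with $|Q| \le 3\log h$.

\begin{definition}
Let $Q \subseteq R \subseteq [h]$ with $|R| \le |Q|+3$. A set $\F$ of embeddings is {\em large}, with {\em root} $R$, if all its members coincide on $R$ and
$$
|\F| \ge \frac{f}{2h^5n^{|R|}}\;.
$$
The {\em parts} of $\F$ are the sets $P_i=\{\phi(i):\phi \in \F\}$ for $i \in [h]$. A vertex in no part is {\em missed} by $\F$.
\end{definition}

The parts of a large set are disjoint. Indeed, let $\phi(i)=\psi(j)$ with $\phi,\psi \in \F$. If $i$ or $j$ belongs to $Q$, then $i=j$ by injectivity.
Otherwise $H(i,q)=G(\phi(i),\phi(q))=G(\psi(j),\psi(q))=H(j,q)$ for all $q \in Q$, and again $i=j$.
So every vertex that is not missed has a unique {\em role} in $\F$, the index of its part.

Define the {\em weight} of $X \subseteq V$ by $w(X)=|X|\log\lambda$. A set of $a$ vertices thus has weight between $1$ and $\log e$.
Put $t=4\log^2h$, and note that $5t \le 10^{-5}h$ because $h \ge 10^{10}$.

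\begin{lemma}\label{l:large}
Let $\F$ be large.
\begin{enumerate}
\item[(a)] The set of vertices missed by $\F$ has weight at most $t$.
\item[(b)] Every $X \subseteq V$ contains at most $w(X)+t$ parts of $\F$.
\end{enumerate}
\end{lemma}
\Proof
Let $Z$ be the set of missed vertices, let $k$ be the size of the root $R$, and suppose that $X$ contains $s$ parts.
For $i \in R$, where $|P_i|=1$, put $x_i=2a$. For $i \notin R$ put $x_i=|P_i|+|P_i \cap X|$. Then
$$
\prod_{i=1}^h x_i \ge 2^sa^k\prod_{i=1}^h |P_i| \ge 2^sa^k|\F| \ge \frac{2^sf}{2h^5(2h)^k}\;,
\qquad
\sum_{i=1}^h x_i \le 2ak+n-|Z|+|X|\;.
$$
Apply Lemma \ref{l:product} and take logarithms. Since $\lambda^{2a}<8$, we obtain
$$
s+w(Z) \le w(X)+\log\left(2h^5(16h)^k\right)\;.
$$
As $k \le 3\log h+3$, the last term is at most $3\log^2h+20\log h+13 \le t$. This proves (b), and the choice $X=\emptyset$ proves (a).
\qed

\begin{lemma}\label{l:prune}
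Let $(i,u,j,v)$ be heavy. There is a large set $\F$ in which $u$ has role $i$, such that for every vertex $x$ not missed by $\F$,
the set $\F_x$ of members of $\F$ containing $x$ is also large.
\end{lemma}
\Proof
Put $R=Q \cup \{i,j\}$, $k=|R|$ and $T=f/(2h^5n^k)$. Among the embeddings with $\phi(i)=u$ and $\phi(j)=v$,
the pigeonhole principle provides at least $\theta/n^{k-2}=2T$ that coincide on $R$. Start with these.
As long as some vertex lies in at least one but in fewer than $T/n$ of the remaining embeddings, discard those that contain it.
Each vertex is treated at most once, so at least $T$ embeddings survive. They form a large set $\F$ with root $R$.

Let $x$ have role $\ell$ in $\F$. If $\ell \in R$, then $\F_x=\F$. Otherwise $\F_x$ is large with root $R \cup \{\ell\}$, because $|\F_x| \ge T/n$.
\qed

\section{Proof of Lemma \ref{l:main}}\label{s:lemma}

Apply Lemma \ref{l:prune} to the two heavy quadruples, obtaining large sets $\F$ and $\F'$. Let $W$ be the set of vertices missed by neither.
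For $x \in W$, let $r(x)$ and $r'(x)$ be its roles in $\F$ and $\F'$. Then $u \in W$, $r(u)=i$ and $r'(u)=i'$, so it suffices to show that $r=r'$.

For $x \in W$, let $B_x$ be the set of vertices missed by $\F_x$ or by $\F'_x$. Lemma \ref{l:large}(a) gives $w(B_x) \le 2t$.
A vertex $y \notin B_x$ lies together with $x$ in a member of $\F$, and also in a member of $\F'$. Therefore $y \in W$ and
\begin{equation}\label{e:compare}
H(r(x),r(y))=G(x,y)=H(r'(x),r'(y))\;.
\end{equation}

Suppose that $x,z \in W$ and $r(x)=r(z)$. By Lemma \ref{l:large}(b), the set $B_x \cup B_z$ contains at most $5t$ parts of $\F'$.
So all but at most $5t$ indices $\ell \in [h]$ have the form $r'(y)$ with $y \notin B_x \cup B_z$. For these, (\ref{e:compare}) gives
$$
H(r'(x),\ell)=H(r(x),r(y))=H(r(z),r(y))=H(r'(z),\ell)\;.
$$
Since $h-5t-2>0.55h$, Condition 2 forces $r'(x)=r'(z)$. By symmetry, $r'(x)=r'(z)$ also implies $r(x)=r(z)$.
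Hence $\pi(r(x))=r'(x)$ defines an injection $\pi$ from $J=r(W)$ to $[h]$.

Now fix $x \in W$. By Lemma \ref{l:large}(b) again, all but at most $3t$ indices $\ell \in [h]$ have the form $r(y)$ with $y \notin B_x$.
Each such $\ell$ belongs to $J$, and (\ref{e:compare}) says that $H(r(x),\ell)=H(\pi(r(x)),\pi(\ell))$.
As $3t \le 10^{-5}h$, Lemma \ref{l:rigid} shows that $\pi$ is the identity. Thus $r=r'$.
\qed

\section{Inducibility}\label{s:ind}

{\bf Proof of Theorem \ref{t:ind}.}
For $n=h^k$, Theorem \ref{t:main} and the recursion for $g$ give $i_H(n)=\sum_{j=1}^k h^{j-1}(n/h^j)^h$.
Dividing by $\binom nh$ and letting $k$ tend to infinity, we obtain
$$
i_H=h!\sum_{j=1}^\infty h^{j-1-jh}=\frac{h!}{h^h-h}\;.
$$
\qed

\section{Concluding remarks and open problems}

Unlike the first part of Theorem \ref{t:main}, the second part needs an upper bound on $n$, and ours has the right form.

\begin{prop}
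Let $h \ge 10^{10}$ and $H \in \Ph$. The conclusion of the second part of Theorem \ref{t:main} fails for every multiple $n$ of $h^2$ with $n \ge h^{(h+1)/2}$.
\end{prop}
\Proof
Take a nested balanced blowup of order $n$ with parts $A_1,\ldots,A_h$, and form $G$ by changing the adjacency of one pair $u \in A_1$, $v \in A_2$.
Only $(n/h)^{h-2}$ transversals contain this pair, while the parts contain at least $h(n/h^2)^h \ge (n/h)^{h-2}$ copies of $H$ in total. So $i_H(G) \ge f(n,h)$.

Suppose that $G$ arises from some balanced blowup of $H$ by adding edges within parts, and let $A'$ be a part of that blowup.
By Lemma \ref{l:prime}, a copy of $H$ with two vertices in $A'$ lies within $A'$.
If $A'$ meets two of the $A_i$ then, as $|A'| \ge 3$, it contains a pair $\{x,y\} \ne \{u,v\}$ from two different $A_i$.
The transversals through $x$ and $y$ whose other vertices avoid $u$ and $v$ all induce $H$, and together they cover more than $n/h=|A'|$ vertices.
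This is impossible, so the two partitions coincide. But the bipartite graph between $A_1$ and $A_2$ is neither complete nor empty, a contradiction.
\qed

The least $n \ge h$ at which exact stability fails is therefore $h^{(1/2+o(1))h}$. It would be interesting to determine it up to a factor $e^{o(h)}$.

We have not optimized the bound $h \ge 10^{10}$, which mostly reflects the constant $10^{-5}$ in Condition 5.
Read literally, the conjecture in \cite{Y} also covers strongly asymmetric graphs of smaller order, and we leave that case open.

\end{document}
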